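\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\textbf{Delegation of Votes and the Best Equilibrium:\\ A Proof by One Round of Best Replies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a liquid democracy, each voter may cast her ballot or hand it to someone else. Dhillon, Kotsialou, Ravindran and Xefteris showed that, with privately known preferences and information precisions, the best equilibrium of this system aggregates information at least as well as the best equilibrium of direct or representative democracy. We give a shorter proof. We maximize a polynomial over a compact subset of a Euclidean space and then let each voter best reply once. The argument needs no topology on strategies and no assumption on the distribution of precisions. A tie-breaking rule in the same step makes every voter's strategy undominated.
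\end{abstract}

\section{Introduction}

\emph{Liquid democracy}, an idea that goes back to \citet{Miller}, lets voters pass their ballots to one another. Delegation can move power towards the well informed. It also discards the delegator's information and, when types are private, may empower a partisan. The main theorem of \citet[Theorem 1]{DKRX}, henceforth DKRX, says that the best equilibrium nevertheless elects the correct alternative at least as often under liquid democracy (LD) as under direct democracy (DD) or representative democracy (RD).

The reason is that LD can imitate the other two systems, and that a profile which is optimal for the truth-seeking voters is an equilibrium. The work lies in showing that, with a continuum of types, an optimal profile exists and has the required form: pure, undominated, and described by thresholds. DKRX pass to an auxiliary common-interest game and encode strategies by vectors of thresholds and orderings of actions. They argue that this space is compact, and that payoffs are continuous on it because precisions are atomless. They then apply a theorem of \citet{McLennan} to the restricted game and lift the restriction.

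Our contribution is to avoid taking limits of strategies at all. A strategy affects the election only through finitely many numbers, the probabilities of each action in each state. We maximize over the \emph{closure} of the attainable numbers, without asking whether any strategies produce the maximizer. Then each voter in turn replaces her numbers by those of a best reply. The value cannot fall, and after one round all the numbers come from actual strategies. The auxiliary game, the space of thresholds and the atomlessness assumption are no longer needed. The only outside fact we use is that a continuous function on a compact subset of $\mathbb R^d$ has a maximum.

The proof also gives slightly more. Because atoms are allowed, it covers commonly known types, which DKRX treat separately. It also verifies that the truth-seeking voters' strategies are undominated. The original argument checks this for partisans only, and it does not follow from optimality.

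Section \ref{sec:lit} reviews earlier work, Section \ref{sec:model} sets out the model, Section \ref{sec:private} contains the proof, and Section \ref{sec:concl} concludes.

\section{Related Literature}\label{sec:lit}

The model and the theorem are due to DKRX, who build on the electorate of partisans and independents in \citet{FP}. We also take from DKRX the plan of comparing the systems through a planner's problem, and the observation that thresholds arise because payoffs are affine in precision. That a common-interest optimum is an equilibrium is the insight of \citet{McLennan}; we verify it directly. \citet{Mooers} compare delegation with abstention in an electorate without partisans, where only one of the two options is available at a time and neither system is always better.\footnote{They cite a 2025 version of DKRX, which we have not seen. Our comparisons and numbering refer to the June 2023 text.}

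The planner's problem is close to one of decentralized detection. Describing a decision rule by its conditional output probabilities is standard in that literature; see \citet{Tsitsiklis}, who shows that the set of these probabilities is compact and studies its relation to likelihood-ratio rules. In team theory, \citet{Gupta} and \citet{Saldi} obtain an optimal randomized profile by a weak compactness argument and then replace it by a deterministic one. Our round of best replies is a relative of this last step. The difference is that we apply it to a limit point not known to come from any profile, randomized or not, so that it also does the job of the compactness theorem.

Finally, the link between undominated strategies and best replies to full-support beliefs is classical \citep{Pearce}, as is its lexicographic form \citep{BBD}. Our tie-breaking rule is an instance of that idea.

\section{A model of Liquid Democracy}\label{sec:model}

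Voters $1,\dots,N$ choose between $A$ and $B$ by a majority of the votes cast, and a fair coin settles ties. The state is $\omega\in\{a,b\}$, with $\Pr(\omega=a)=\pi\in(0,1)$. The \emph{correct} alternative is $A$ in state $a$ and $B$ in state $b$.

\textbf{Types and signals.} Voter $i$ privately learns her type $t_i=(p_i,q_i)\in\{A,B,I\}\times[\frac12,1]$. Types are independent of each other and of the state. Their distributions are arbitrary and may differ across voters. A \emph{partisan} ($p_i=A$ or $B$) gets $1$ if $p_i$ wins, an \emph{independent} ($p_i=I$) gets $1$ if the correct alternative wins, and payoffs are otherwise $0$. Voter $i$ also sees a signal $s_i\in\{a,b\}$ that equals $\omega$ with probability $q_i$. Signals are independent given the state and the types.

\textbf{Actions.} Voters act simultaneously. Under LD a voter can vote for $A$ (action $a$), vote for $B$ ($b$), abstain ($x$), or delegate to another voter $j$ ($d_j$). Each ballot follows the chain of delegations to the first voter who does not delegate, and is cast as she chooses. It is void if the chain enters a cycle.

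\textbf{Direct and Representative Democracy.} A \emph{system} is a list $Y=(Y_1,\dots,Y_N)$ of action sets with
\[
\{a,b,x\}\subseteq Y_i\subseteq\{a,b,x\}\cup\{d_j:j\neq i\}.
\]
LD is the largest system and DD the smallest. Under RD, the voters in a fixed set $J$ choose from $\{a,b,x\}$. Each other voter abstains, delegates to a member of $J$, or delegates to one of two nonstrategic advocates who always vote for $A$ and for $B$ respectively. The advocates' own votes cancel, and delegating to them amounts to playing $a$ or $b$. So RD is the system with $Y_i=\{a,b,x\}$ for $i\in J$ and $Y_i=\{a,b,x\}\cup\{d_j:j\in J\}$ for $i\notin J$.

\textbf{Strategies and equilibrium.} A strategy $\sigma_i$ measurably assigns a lottery $\sigma_i(\cdot\mid t,s)$ over $Y_i$ to each type and signal. It is a \emph{threshold strategy} if it is pure and, for each preference and signal, each action is played on an interval of precisions (possibly a point or empty). It is \emph{loyal} if, with probability one, partisan types vote for their own alternative.

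A strategy is \emph{dominated} if another gives $i$ at least as high an ex-ante payoff against every profile of the other voters, and a higher one against some. An \emph{equilibrium} is a Bayes Nash equilibrium in undominated strategies.

\textbf{Comparing mechanisms.} An equilibrium is \emph{best} if no equilibrium of the same system elects the correct alternative with higher probability. DKRX consider only equilibria in threshold strategies. We find one of this form that is best among all equilibria, so the result holds with or without their restriction.

\section{Incomplete information about types}\label{sec:private}

Fix a system $Y$. We begin with the partisans.

\begin{lemma}\label{lem:loyal}
Resetting a voter's partisan types to vote for their own alternative never lowers her payoff. Every undominated strategy is loyal.
\end{lemma}

\begin{proof}
Fix the other voters' actions. Voter $i$'s action affects only her own ballot and those whose chain reaches her, and playing $a$ gives all of them to $A$. So $a$ maximizes the probability that $A$ wins, and it is the only maximizer when everyone else abstains. The same holds for $b$ and $B$. Thus the reset never hurts, and against universal abstention it strictly helps unless the strategy was already loyal.
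\end{proof}

The \emph{law} of $\sigma_i$ is the vector $m_i\in\mathbb R^{2|Y_i|}$ of its action probabilities in the two states,
\[
m_i(z\mid\omega)=\mathbb E_{t}\sum_{s}\Pr(s\mid\omega,q)\,\sigma_i(z\mid t,s),
\]
where $\mathbb E_t$ averages over $i$'s type $t=(p,q)$. Let $K_i$ be the closure of the set of laws of $i$'s loyal strategies. The set $K=K_1\times\dots\times K_N$ is nonempty, closed and bounded.

Let $v_p(y,\omega)$ be the expected payoff of preference $p$ at action profile $y$ in state $\omega$. Actions are independent given the state. Hence the probability of a correct outcome and voter $i$'s ex-ante payoff are
\begin{align*}
W(m)&=\sum_{\omega,\,y}\Pr(\omega)\,v_I(y,\omega)\prod_j m_j(y_j\mid\omega),\\
EU_i(\sigma_i,m_{-i})&=\mathbb E_t\sum_{s,\,z}\sigma_i(z\mid t,s)\,u(z,t,s;m_{-i}),
\end{align*}
where
\[
u(z,t,s;m_{-i})=\sum_{\omega,\,y_{-i}}\Pr(\omega)\Pr(s\mid\omega,q)\,v_p\big((z,y_{-i}),\omega\big)\prod_{j\neq i}m_j(y_j\mid\omega).
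\]
We use these formulas whether or not the vectors $m_j$ are laws of strategies. They are polynomials in those vectors, and $u$ is affine in $q$.

Replacing $v_p$ by $v_I$ turns $EU_i$ into $W$. This changes only the terms of partisan types, on which all loyal strategies agree. So for every loyal $\sigma_i$, with law $m_i$,
\begin{equation}\label{eq:common}
W(m_i,m_{-i})=EU_i(\sigma_i,m_{-i})+c_i(m_{-i}),
\end{equation}
where $c_i(m_{-i})$ does not depend on $\sigma_i$.

\begin{lemma}\label{lem:reply}
For every $m_{-i}\in\prod_{j\neq i}K_j$, some undominated threshold strategy maximizes $EU_i(\cdot,m_{-i})$.
\end{lemma}

\begin{proof}
Label each voter $j$'s actions $0,\dots,|Y_j|-1$. Let $r_{-i}$ be the laws that arise when the other voters choose their actions uniformly at random. At each $(t,s)$, let $\sigma_i^*$ play the action $z$ with the lexicographically largest triple
\[
\big(u(z,t,s;m_{-i}),\ u(z,t,s;r_{-i}),\ z\big).
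\]
For fixed $p$ and $s$, the difference between two actions' triples is affine in $q$, and the lexicographically positive vectors form a convex set. So $z$ beats each rival on an interval of precisions, and is played on the intersection of these intervals. Thus $\sigma_i^*$ is a threshold strategy, and in particular measurable. It maximizes $EU_i(\cdot,m_{-i})$ because it does so pointwise.

Suppose that $\sigma_i$ dominates $\sigma_i^*$, and put $D=EU_i(\sigma_i,\cdot)-EU_i(\sigma_i^*,\cdot)$. By continuity $D(m_{-i})\geq0$. So $\sigma_i$ almost surely plays actions that maximize the first coordinate, and the tie-break gives $D(r_{-i})\leq0$. Now take a profile $\sigma_{-i}$ against which $D>0$, and add to each opponent $j$'s action an independent uniform shift modulo $|Y_j|$. The resulting actions are uniform, so $D(r_{-i})$ is the average of $D$ over the finitely many shifted profiles. Every term is nonnegative and the unshifted one is positive. Hence $D(r_{-i})>0$, a contradiction.\footnote{With $\mathbb E_t$ omitted, the same argument shows that no individual type uses a dominated interim strategy. In particular, every partisan type votes for her own alternative.}
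\end{proof}

\begin{thm}[DKRX]\label{thm:main}
Every system has a best equilibrium, which can be taken in threshold strategies. The best equilibrium of liquid democracy elects the correct alternative with at least as high a probability as the best equilibrium of any other system, including direct and representative democracy.
\end{thm}

\begin{proof}
Let $m$ maximize the polynomial $W$ on the compact set $K$, and call the maximum $V(Y)$. For $i=1,\dots,N$ in turn, replace $m_i$ by the law of the strategy $\sigma_i^*$ that Lemma \ref{lem:reply} provides against the current $m_{-i}$. This strategy is loyal by Lemma \ref{lem:loyal}, so the new point lies in $K$. By \eqref{eq:common}, its law maximizes $W(\cdot,m_{-i})$ among laws of loyal strategies, and hence on their closure $K_i$. So $W$ stays equal to $V(Y)$. After $N$ steps we have a profile $\sigma^*$ of undominated threshold strategies that attains $V(Y)$.

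No loyal profile exceeds $V(Y)$. By \eqref{eq:common}, therefore, no loyal deviation from $\sigma^*$ is profitable, and by Lemma \ref{lem:loyal} no other deviation is either. So $\sigma^*$ is an equilibrium. It is best because all equilibria are loyal. Finally, $\sigma^*$ is also a loyal profile of LD, with the same outcome, so $V(Y)\leq V(\mathrm{LD})$.
\end{proof}

Later replacements change the laws to which $\sigma_i^*$ was chosen as a reply, but this does no harm. Being undominated and of threshold form are properties of $\sigma_i^*$ alone, and the equilibrium property comes from the value of $W$ at the end.

\textbf{An example: an optimal profile that is dominated.} The second coordinate and the second paragraph in the proof of Lemma \ref{lem:reply} serve only to rule out dominated strategies. Some such step is necessary. Let voters 1 and 2 be $A$ partisans for sure, and let voter 3 be an independent with precision above $\frac12$. Every loyal profile elects $A$, so the profile in which voter 3 votes against her signal is optimal and is in threshold strategies. Yet voting with her signal dominates this strategy. In each state it shifts probability from the wrong vote to the correct one, which never hurts and strictly helps when the others abstain.

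\textbf{Complete information about types.} When each type distribution is a point mass, types are commonly known, and Theorem \ref{thm:main} becomes Proposition 1 of DKRX.

\textbf{Welfare.} As DKRX observe, the ranking is unchanged if we measure the probability of electing the alternative that most voters prefer ex post, counting the correct one when they split evenly. Indeed, if one partisan camp is a strict majority, all loyal profiles give the same outcome. Otherwise the majority's alternative is the correct one. On loyal profiles the two measures therefore differ by a constant, which is the same for every system.

\section{Conclusion}\label{sec:concl}

The comparison of best equilibria rests on a finite-dimensional maximum and one round of best replies. The only feature of delegation that enters the proof is that voting for an alternative is the best way to help it win, and the only best way when everyone else abstains. The same argument gives $V(Y)\leq V(Y')$ whenever $Y_i\subseteq Y_i'$ for all $i$, so adding links to a delegation network never worsens the best equilibrium. It does not say that voters will coordinate on that equilibrium, and DKRX show that liquid democracy also has inefficient ones.

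\end{document}
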